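\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{enumitem,booktabs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\tr}{\mathsf t}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1}\ }
\title[The Bochner--Krall classification]
{A short proof of the Bochner--Krall classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
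We give a short, self-contained proof of the theorem of Castillo and
Shapiro that classifies the polynomial sequences which satisfy a
three-term recurrence and are eigenfunctions of a differential operator
of arbitrary order. In large degrees such a sequence is monomial,
classical, or a finite rational Darboux transform of a Laguerre or
Jacobi family, and every intermediate sequence has its own differential
eigenoperator. Orthogonality is not assumed. The main simplification is
that one commutator identity, evaluated at a single point, determines
the leading coefficient of the operator. The growth of the recurrence
coefficients plays no part. Regular and nonregular sequences are treated
together, and one construction gives all the intermediate eigenoperators.
\end{abstract}
\maketitle
\tableofcontents

\section{The Bochner--Krall problem}\label{sec:intro}

In 1929, Bochner found the polynomial sequences that are eigenfunctions
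of a second-order differential operator \cite{bochner}. Nine years later
H.~L. Krall posed the corresponding question for orthogonal polynomials
and operators of any order \cite{krall38}. He showed that the order is
even, and he later settled order four, where nonclassical families first
appear \cite{krall40}.

Gr\"unbaum and Haine recognized these families as Darboux transforms of
classical recurrences and conjectured that all solutions arise in this
way \cite{gh}. Transforms with arbitrarily many steps were constructed
from Laguerre polynomials in \cite{ghh} and from Jacobi polynomials in
\cite{gy}. In the converse direction, Kwon and Lee treated positive
measures of compact support \cite{kl}. Bergkvist, Rullg\aa rd and Shapiro
determined the leading coefficient of the operator for measures of Nevai
class \cite{brs}; see \cite{eklw} for a survey of the earlier literature.
Horozov, Shapiro and Tater stated the expected list of solutions, with
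the three-term recurrence in place of orthogonality
\cite[Conjecture~1.7]{hst}.

Castillo and Shapiro recently proved that the list is complete
\cite[Theorem~4.1]{cs}. Theirs is the only proof known to us, and the
sequel \cite{castillo} on longer recurrences quotes it for the three-term
case. That proof confines the recurrence coefficients to four growth
regimes and computes limits of traces of Jacobi matrices in each. A
further analysis of boundary terms shows that the Laguerre regime has
only one singular point. These arguments are carried out for regular
orthogonal sequences and then adapted to the general case.

Our proof starts from the differential operator. Let $s$ be a local
coordinate in which its leading term is $(d/ds)^r$. We show that the
recurrence makes $d^3x/ds^3$ a constant multiple of $dx/ds$. Thus
$(dx/ds)^2$ is a polynomial in $x$ of degree at most two, and the four
classical types correspond to the four affine types of such a polynomial.

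\subsection{The classification theorem}

We first fix the terminology.

\topic{Sequences and eigenoperators.}
All sequences are considered for large $n$ only, and two sequences that
agree for large $n$ are identified. A \emph{monic sequence} $P=(P_n)$
consists of monic polynomials with $\deg P_n=n$. An \emph{eigenoperator}
of $P$ is a nonscalar differential operator in $\partial=d/dx$, with
polynomial coefficients, that has every $P_n$ of large degree as an
eigenfunction. The recurrence under consideration is
\begin{equation}\label{eq:rec}
 xP_n=P_{n+1}+B_nP_n+C_nP_{n-1},\qquad B_n,C_n\in\C.
\end{equation}
We also write it as $J_PP=xP$, where $J_P=T+B_n+C_nT^{-1}$ and $T$ is the
shift $n\mapsto n+1$.

\topic{Darboux transformations.}
Let $Y$ be a monic sequence with a three-term recurrence. Suppose that
$J_Y-a=UF$, where $a\in\C$, $U=T+\psi(n)$, $F=1+\varphi(n)T^{-1}$, and
$\varphi,\psi$ are nonzero rational functions. Then $Z=FY$ is monic and
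$J_Z-a=FU$. This is a \emph{rational Darboux step}, written $Y\to Z$.
For monic sequences it is equivalent to the two identities
\begin{equation}\label{eq:step}
 Z_n=Y_n+\varphi(n)Y_{n-1},\qquad (x-a)Y_n=Z_{n+1}+\psi(n)Z_n.
\end{equation}
These identities imply the recurrence for $Y$, with lower coefficient
$\varphi(n)\psi(n)$. For a monic polynomial $E$, let $E\cdot Y$ be the
monic sequence with $n$th term $EY_{n-\deg E}$. By \eqref{eq:step},
$Y\to Z$ implies $E\cdot Y\to E\cdot Z$.

\topic{The classical families.}
Each row of Table~\ref{tab:classical}, with $\alpha,\beta\in\C$, gives an
operator
$$
 H_w=\sigma\partial^2+\frac{(\sigma w)'}{w}\,\partial .
$$
As in \cite[Section~4]{cs}, the corresponding classical family consists
of the monic eigenpolynomials of $H_w$ of large degree. The weight $w$ is
used only locally, and any branch may be taken. In the Laguerre and
Jacobi rows we call the zeros of $\sigma$ \emph{endpoints}. The
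\emph{exponent} of $w$ at an endpoint is the corresponding parameter
$\alpha$ or $\beta$.

\begin{table}[ht]
\caption{The classical families.}\label{tab:classical}
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Family & $\sigma$ & $w$\\
\midrule
Hermite & $1$ & $e^{-x^2}$\\
Laguerre & $x$ & $x^\alpha e^{-x}$\\
Jacobi & $x^2-1$ & $(1-x)^\alpha(1+x)^\beta$\\
Bessel & $x^2$ & $x^\alpha e^{-2/x}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Castillo--Shapiro]\label{thm:main}
Let $P$ be a monic sequence that satisfies \eqref{eq:rec} and has an
eigenoperator. Exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $C_n\ne0$ for all large $n$. After an affine change of variable and
monic normalization, either $P$ is a Hermite, Laguerre, Jacobi or Bessel
family, or there is a finite chain of rational Darboux steps
$$
 Q=Y^{(0)}\to Y^{(1)}\to\dots\to Y^{(k)}=P .
$$
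Here $Q$ is a Laguerre family with a positive integer parameter or a
Jacobi family with at least one positive integer parameter, and every
$Y^{(i)}$ has an eigenoperator.
\item $C_n=0$ and $P_n=(x-b)^n$ for all large $n$, with $b\in\C$ fixed.
The least order of an eigenoperator is then one.
\end{enumerate}
\end{theorem}

This is the full statement of \cite[Theorem~4.1]{cs}. It contains the
classification of regular orthogonal sequences, \cite[Theorem~2.1]{cs},
since these satisfy \eqref{eq:rec} with $C_n\ne0$.

\subsection{Method and sources}

Three steps differ substantially from \cite{cs}. First,
Lemma~\ref{lem:leading} finds the leading coefficient directly. It
removes the need for the growth estimates, the trace limits and the
boundary analysis of \cite[Lemmas~3.3--3.5]{cs}. Second, a dimension
count produces an orthogonality functional in large degrees, so the proof
runs only once. Third, the Darboux steps are given by Christoffel's
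formula, and Lemma~\ref{lem:operator} supplies all their eigenoperators.
No Euclidean algorithm for difference operators is needed, and chains of
even and odd length are treated alike.

We assume no result of \cite{cs}, but we keep several of its ideas. The
plan of removing the common factor of the $P_n$, multiplying the
functional by the leading coefficient, and restoring the factor by pairs
of steps is theirs. So are the arguments for Lemmas~\ref{lem:degree},
\ref{lem:dual}(iii) and \ref{lem:local}(iii), the subtraction in
Lemma~\ref{lem:classical}, the use of the Cayley--Hamilton theorem to
remove poles, and the treatment of the monomial case. The other
statements in Lemmas~\ref{lem:symmetry}, \ref{lem:local} and
\ref{lem:exponents} also occur there, with different proofs.

The language of functionals is Maroni's \cite{maroni}. The commutator
identity in Lemma~\ref{lem:leading} is Reach's form of the ad-conditions
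of Duistermaat and Gr\"unbaum \cite{dg,reach}. It is stated for
second-order operators in \cite[Theorem~2.2]{bgz}; what we add is the
limit that determines the leading coefficient in any order. The
involution of Section~\ref{sec:darboux} comes from \cite{gy} and is also
used in \cite[Lemma~3.8]{cs}. Lemma~\ref{lem:operator} is a version of
the bispectral Darboux construction of \cite{bhy}.

Section~\ref{sec:duality} constructs the functional, and
Section~\ref{sec:reduction} shows that its weight is classical.
Section~\ref{sec:darboux} builds the Darboux steps, and
Section~\ref{sec:proof} completes the proof.

\section{Polynomial space and duality}\label{sec:duality}

Let $\Pp=\C[x]$, and let $\Pp_k$ be the polynomials of degree at most
$k$. A functional is a linear map $\bu\colon\Pp\to\C$, and $p\bu$ denotes
the functional $p_1\mapsto\bu(pp_1)$. We write $\Oo_a$ for the germs of
holomorphic functions at $a$ and $\ord_a$ for the order of vanishing at
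$a$. The degree of a rational function is its order of growth at infinity.

We use three elementary facts about differential operators with rational
coefficients.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A nonzero operator has a finite-dimensional kernel.
\item\label{D2} An operator that maps $\Pp$ into $\Pp$ has polynomial
coefficients. To see this, apply it to $1,x,x^2,\dots$ in turn.
\item\label{D3} Let $L$ have order $r\ge1$ and leading coefficient $f$,
and let $0\ne G\in\Pp$. If $L$ and $G^{-1}LG$ both have polynomial
coefficients, then every zero of $G$ is a zero of $f$. Indeed, their
coefficients of $\partial^{r-1}$ differ by $rfG'/G$.
\end{enumerate}

\subsection{Degrees and coefficients}

Call a monic sequence $P$ \emph{rational} if, for each $k$, the
coefficient of $x^{n-k}$ in $P_n$ is a rational function of $n$ for large
$n$. Suppose that $P$ and $Y$ are rational, $p\in\Pp$, and
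$pP_n=\sum_jc_j(n)Y_{n+j}$ with $j$ in a fixed finite range. Comparing
coefficients from the top shows that the $c_j$ are rational functions. In
particular, this applies to $B_n$ and $C_n$ in \eqref{eq:rec}.

\begin{lemma}\label{lem:degree}
Let $L$ be an eigenoperator of order $r$ of a monic sequence $P$. There is
a polynomial $\lambda$ with $1\le\deg\lambda\le r$ such that
$Lx^k=\lambda(k)x^k+O(x^{k-1})$ at infinity for every integer $k$. In
particular, $L$ does not raise degrees and $LP_n=\lambda(n)P_n$. The
sequence $P$ is rational. For large $n$, the kernel of $L-\lambda(n)$ in
$\Pp_n$ is $\C P_n$.
\end{lemma}

\begin{proof}
Write $Lx^k=\sum_i\mu_i(k)x^{k+i}$, a finite sum in which each $\mu_i$ is
a polynomial of degree at most $r$. If some $\mu_i$ with $i>0$ were
nonzero, then $\deg LP_n>n$ for large $n$, which is false. Put
$\lambda=\mu_0$. It is nonconstant by \ref{D1}, because $L$ is nonscalar.
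If $P_n=\sum_kv_k(n)x^{n-k}$, then
$$
 \bigl(\lambda(n)-\lambda(n-k)\bigr)v_k(n)
 =\sum_{i<k}\mu_{i-k}(n-i)v_i(n),
$$
so each $v_k$ is rational by induction. Finally, $|\lambda(n)|$ is
unbounded and eventually strictly increasing. Hence
$\lambda(k)\ne\lambda(n)$ for $0\le k<n$ when $n$ is large, which gives
the last assertion.
\end{proof}

\subsection{Orthogonality in large degrees}

Call a monic sequence $q$ \emph{reduced} if it satisfies \eqref{eq:rec}
with $C_n\ne0$ for large $n$, and no point is a zero of all $q_n$ of
large degree. A \emph{functional of} $q$ is a functional $\bu$ such that
\begin{equation}\label{eq:functional}
 p\bu\ne0\quad\text{if }0\ne p\in\Pp,\qquad
 \bu(pq_n)=0\quad\text{if }\deg p<n\text{ and $n$ is large}.
\end{equation}
Let $\Nn_n$ be the space of functionals that vanish on every $q_k$ with
$k\ge n$. It has dimension $n$.

\begin{lemma}\label{lem:dual}
Let $q$ be reduced.
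\begin{enumerate}[label=(\roman*)]
\item The sequence $q$ has a functional.
\item If $\bu$ is a functional of $q$ and $n$ is large, then
$\Nn_n=\Pp_{n-1}\bu$. Hence every polynomial $p$ with
$\bu(p\,\Pp_{n-1})=0$ is a linear combination of the $q_k$ with $k\ge n$.
\item A differential operator with rational coefficients that maps all
$q_n$ of large degree to polynomials has polynomial coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $N$. For $n\ge N$, the recurrence gives
$\Nn_n+x\Nn_n\subset\Nn_{n+1}$, so $\Nn=\bigcup_n\Nn_n$ is a
$\Pp$-module. It is torsion-free. Otherwise some $x-a$ would annihilate a
nonzero element of $\Nn$. That element would be a multiple of evaluation
at $a$, and $q_n(a)$ would vanish for all large $n$.

Since $\dim\Nn_N=N$, some nonzero $\bu\in\Nn_N$ satisfies the $N-1$
conditions $\bu(x^kq_N)=0$, $1\le k<N$. By induction on $k$, we have
$x^k\bu\in\Nn_N$ for $k<N$. Hence $\Pp_{n-1}\bu\subset\Nn_n$ for all
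$n\ge N$, which proves (i). For any functional of $q$, the same inclusion
holds by \eqref{eq:functional}, and both sides have dimension $n$. This
proves (ii).

Let $M$ be an operator as in (iii), let $a\in\C$, and let $k\ge1$. The
coefficient of $(x-a)^{-k}$ in the Laurent series of $Mp$ at $a$ is a
linear function of $p$. This functional lies in $\Nn$ and is annihilated
by a power of $x-a$, so it is zero. Thus $M\Pp\subset\Pp$, and \ref{D2}
applies.
\end{proof}

\subsection{Symmetry}

The formal transpose of $M=\sum_ib_i\partial^i$ is
$M^\tr=\sum_i(-\partial)^i\circ b_i$. For a function $w$ with rational
logarithmic derivative, we say that $M$ is \emph{$w$-symmetric} if
$wM=M^\tr w$ as operators.

\begin{lemma}\label{lem:symmetry}
Let $q$ be reduced, with a functional $\bu$ and an eigenoperator
$K=f\partial^r+f_1\partial^{r-1}+\cdots$, where $f\ne0$. Then $r=2m$ is
even. Put $h=f_1/m$, and let $w\ne0$ solve $(fw)'=hw$. Then $K$ is
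$w$-symmetric, and
\begin{equation}\label{eq:pearson}
 \bu(fp'+hp)=0\qquad\text{for all }p\in\Pp.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra generated by $x$ and $K$. Composition
with $x$ or $K$ preserves $\Nn=\Pp\bu$. So each $D\in\mathcal A$
determines a linear map $D^*\colon\Pp\to\Pp$ by
$(p\bu)\circ D=(D^*p)\bu$. The map $*$ reverses products and fixes $x$.
Therefore the $(r+1)$-fold commutator of $K^*$ with $x$ vanishes, which
means that $K^*$ is a differential operator with polynomial coefficients.

For large $n$, the functional $q_n\bu$ vanishes on $\Pp_{n-1}$ and on
every $q_k$ with $k>n$. Since $K$ preserves $\Pp_{n-1}$ and each of the
lines $\C q_k$, $k\ge n$, we get $K^*q_n=Kq_n$. Thus $K^*=K$ by \ref{D1}.

The $(r-1)$-fold commutator of $K$ with $x$ is a nonzero constant
multiple of $V=f\partial+f_1/r$. Hence $V\in\mathcal A$ and
$V^*=(-1)^{r-1}V$. Applying $*$ to $f=[V,x]$ gives $f=(-1)^rf$. So $r$ is
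even and $V^*=-V$. In particular $\bu(Vp)=-\bu(p\,V1)$, which is
\eqref{eq:pearson}.

The map $D\mapsto D^\dagger=w^{-1}D^\tr w$ also reverses products, fixes
$x$, and sends $V$ to $-V$. It therefore agrees with $*$ on the algebra
generated by $x$ and $V$. This algebra contains $f^rK$, because
$f^{i+1}\partial^{i+1}=(f\partial-if')f^i\partial^i$. Consequently
$K^\dagger f^r=K^*f^r=Kf^r$, and $K^\dagger=K$.
\end{proof}

\section{Reduction to classical families}\label{sec:reduction}

\subsection{The leading coefficient}

The next lemma is the main step.

\begin{lemma}\label{lem:leading}
Let $P$ be a monic sequence satisfying \eqref{eq:rec}. Let $L$ be an
eigenoperator of $P$, of order $r$ and with leading coefficient $f$. Then
$f^2=\sigma^r$ for a polynomial $\sigma$ of degree at most two.
\end{lemma}

\begin{proof}
Scale $L$ so that $\lambda$ is monic, and let $d=\deg\lambda\le r$. Put
$X_0=x$, $X_{k+1}=[L,X_k]$ and $\mu_\pm=\lambda(n\pm1)-\lambda(n)$. For
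$k\ge1$,
$$
 X_kP_n=(L-\lambda(n))^k(xP_n)=\mu_+^kP_{n+1}+\mu_-^kC_nP_{n-1}.
$$
Therefore
\begin{equation}\label{eq:cubic}
 \bigl(X_3-(\mu_++\mu_-)X_2+\mu_+\mu_-X_1\bigr)P_n=0,
\end{equation}
where $\mu_++\mu_-=O(n^{d-2})$ and $\mu_+\mu_-\sim-d^2n^{2d-2}$.

On a small disc where $f\ne0$, choose a coordinate $s$ with
$dx/ds=f^{1/r}$. Put $\delta=d/ds$, and let dots denote derivatives in
$s$. Then $L=\delta^r+\cdots$, where terms of lower order are omitted.
The commutator of $L$ with $b\,\delta^k+\cdots$ is
$r\dot b\,\delta^{k+r-1}+\cdots$, so
\begin{equation}\label{eq:symbols}
 X_k=r^k(\delta^kx)\,\delta^{k(r-1)}+\cdots.
\end{equation}

Fix a point $s_0$. Put $\rho=n^{d/r}$, so that $\rho\to\infty$ and
$\rho\le n$, and define
$$
 c_j(n)=\epsilon_n\rho^{-j}(\delta^jP_n)(s_0),\qquad j\ge0.
$$
We choose $\epsilon_n$ so that $\max_{j<r}|c_j(n)|=1$. This is possible
because $P_n$ is a nonzero solution of an equation of order $r$ that is
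nonsingular at $s_0$. For a fixed operator $D=b\,\delta^k+\cdots$ and a
fixed $j$, Leibniz's rule gives
\begin{equation}\label{eq:leibniz}
 \epsilon_n\rho^{-j-k}(\delta^jDP_n)(s_0)
 =b(s_0)c_{j+k}(n)+O\Bigl(\rho^{-1}\max_{i<j+k}|c_i(n)|\Bigr).
\end{equation}
Take $D=L$ and use $\lambda(n)/\rho^r\to1$. By induction on $j$, every
$c_j(n)$ is bounded and $c_{j+r}(n)-c_j(n)\to0$. Along a subsequence of
$n$, therefore, $c_j(n)\to c_j$ for all $j$, where $(c_j)$ is nonzero and
has period $r$.

Now apply $\epsilon_n\rho^{-j-3(r-1)}\delta^j$ to \eqref{eq:cubic} at
$s_0$, and use \eqref{eq:symbols} and \eqref{eq:leibniz}. Since
$\rho^{r-1}=n^d/\rho$,
$$
 \frac{\mu_++\mu_-}{\rho^{r-1}}=O\Bigl(\frac{\rho}{n^2}\Bigr)\to0,\qquad
 \frac{\mu_+\mu_-}{\rho^{2(r-1)}}\sim-d^2\frac{\rho^2}{n^2}
 \to-r^2\varepsilon,
$$
where $\varepsilon=1$ if $d=r$ and $\varepsilon=0$ otherwise. In the
limit, with indices read modulo $r$,
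$$
 \dddot x(s_0)\,c_{j-3}=\varepsilon\,\dot x(s_0)\,c_{j-1}
 \qquad\text{for all }j.
$$
Iterating this $r$ times gives $(\dddot x/\dot x)^r=\varepsilon$ at
$s_0$. As $s_0$ is arbitrary, the continuous function $\dddot x/\dot x$
is constant. Regard $\sigma=\dot x^2=f^{2/r}$ as a function of $x$. Then
$d^2\sigma/dx^2=2\dddot x/\dot x$, so $\sigma$ is a polynomial of degree
at most two.
\end{proof}

\subsection{Local restrictions}

\begin{lemma}\label{lem:local}
Let $R=W'/W$ be rational. Let $M=\sum_{i\le2j}b_i\partial^i$ be
$W$-symmetric, with $b_i\in\Pp_i$ and $b_{2j}\ne0$.
\begin{enumerate}[label=(\roman*)]
\item If $R$ has a pole of order $\nu\ge2$ at $a$, then
$\ord_ab_{2j}\ge j\nu$.
\item If $\deg R=\nu\ge0$, then $\deg b_{2j}\le j(1-\nu)$.
\item If $R$ has a simple pole with noninteger residue at $a$, then
$\ord_ab_{2j}\ge j$. The inequality is strict if $M$ preserves
$(x-a)^g\Oo_a$ for some integer $g\ge1$.
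\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=x-a$ in (i) and $t=1/x$ in (ii), and let $v$ be the order of
vanishing in $t$. In both cases $v(b')>v(bR)$ for every rational function
$b\ne0$. Let $\mu=\min_iv(b_iR^i)$. Let $c_i$ be the coefficient of
$t^\mu$ in $b_iR^i$, and put $\phi(z)=\sum_ic_iz^i$. Then
$$
 W^{-z}M(W^z)=\phi(z)t^\mu+\cdots,\qquad
 W^{-z-1}M^\tr(W^{z+1})=\phi(-z-1)t^\mu+\cdots,
$$
where higher powers of $t$ are omitted. By symmetry,
$\phi(z)=\phi(-z-1)$. If $k$ is the least index with $c_k\ne0$, then $0$
and $-1$ are both roots of $\phi$ of multiplicity $k$. Hence $k\le j$.
The inequality $v(b_{2j}R^{2j})\ge v(b_kR^k)$ now gives
$\ord_ab_{2j}\ge(2j-k)\nu\ge j\nu$ in case (i). In case (ii) it gives
$\deg b_{2j}+2j\nu\le k(1+\nu)\le j(1+\nu)$.

In (iii), put $t=x-a$, let $\gamma$ be the residue, and let
$e=\max_i(i-\ord_ab_i)$. Then
$$
 Mt^z=\phi(z)t^{z-e}+\cdots,\qquad
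 M^\tr t^z=\phi(e-1-z)t^{z-e}+\cdots,
$$
where $\phi$ is now the indicial polynomial, which is nonzero and has
degree at most $2j$. Symmetry gives $\phi(z)=\phi(e-1-\gamma-z)$. This
reflection takes integers to nonintegers, so $\phi$ has at most $j$
integer roots. Since $M$ preserves $\Oo_a$, every integer $z$ with
$0\le z<e$ is a root. Thus $2j-\ord_ab_{2j}\le e\le j$. If
$\ord_ab_{2j}=j$, then $e=j$ and the integer roots are exactly
$0,\dots,j-1$. In that case $Mt^{g+j-1}$ vanishes to order exactly $g-1$
for every $g\ge1$, so $M$ does not preserve $t^g\Oo_a$.
\end{proof}

\subsection{The weight}\label{sec:weight}

Until the end of Section~\ref{sec:darboux}, $P$ is as in
Theorem~\ref{thm:main}, $L$ is an eigenoperator of $P$, and $C_n\ne0$ for
large $n$. By \eqref{eq:rec}, the monic greatest common divisor $G$ of
$P_n$ and $P_{n+1}$ is independent of $n$ for large $n$. Thus
$$
 P=G\cdot q
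$$
with $q$ reduced. By Lemma~\ref{lem:dual}(iii), $K=G^{-1}LG$ is an
eigenoperator of $q$. Let $\bu$ be a functional of $q$, and take $m,f,h,w$
from Lemma~\ref{lem:symmetry}. Both $K$ and $L$ have order $2m$ and
leading coefficient $f$. From $K^\tr=GL^\tr G^{-1}$ and $wK=K^\tr w$ we
obtain
\begin{equation}\label{eq:KL}
 K=\frac Gw\,L^\tr\,\frac wG,\qquad
 L\text{ is $W$-symmetric for }W=\frac{w}{G^2}.
\end{equation}

\begin{lemma}\label{lem:weight}
After an affine change of variable and a scaling of $L$, we have
$f=\sigma^m$, where $(\sigma,w)$ is a row of Table~\ref{tab:classical}.
Every zero of $G$ is a zero of $\sigma$. The functional $\bv=\sigma^m\bu$
satisfies
\begin{equation}\label{eq:classical}
 \bv(\sigma p'+\tau p)=0\quad\text{for all }p\in\Pp,\qquad
 \tau=(m+1)\sigma'+\sigma w'/w.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leading}, we may assume that $f=\sigma^m$ with $\sigma$
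one of $1$, $x$, $x^2-1$, $x^2$. The assertion about $G$ is \ref{D3}. All
poles of $R=w'/w=(h-f')/f$ are zeros of $\sigma$. Applying
Lemma~\ref{lem:local}(i) to $K$ shows that $\sigma R$ is a polynomial.
Its degree is at most one: this is clear if $\deg R<0$, and it follows
from Lemma~\ref{lem:local}(ii) otherwise. Replacing $p$ by $\sigma p$ in
\eqref{eq:pearson} gives \eqref{eq:classical}.

If $\sigma=1$ and $\tau$ is constant, then $\sigma\partial+\tau$ maps
$\Pp$ onto $\Pp$. If $\sigma=x$ and $\tau$ is constant, it maps $x^k$ to
$(k+\tau)x^k$. If $\sigma=x^2$ and $\tau(0)=0$, it maps $x^k$ to
$(k+\tau'(0))x^{k+1}$. In each of these cases \eqref{eq:classical} gives
$x^N\bv=0$ for some $N$, contrary to \eqref{eq:functional}. In every
other case we integrate $R$, make a further affine change if necessary,
and obtain the weight in the table up to a constant factor.
\end{proof}

We keep this normalization from now on.

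\begin{lemma}\label{lem:classical}
If $w$ has no endpoint with integer exponent, then $P$ is a classical
family. In particular, this holds in the Hermite and Bessel cases.
\end{lemma}

\begin{proof}
The weight $W=w/G^2$ lies in the same row of Table~\ref{tab:classical} as
$w$, and its parameters differ from those of $w$ by integers. Consider
the vector space of $W$-symmetric operators $\sum_ib_i\partial^i$ with
$b_i\in\Pp_i$. It contains $L$ and all powers of $H_W$. A nonzero member
has even order $2j$, because transposition changes the sign of the
leading coefficient in odd order. By Lemma~\ref{lem:local}(i) and (iii),
its leading coefficient is divisible by $\sigma^j$. That coefficient has
degree at most $j\deg\sigma$: this is automatic if $\deg\sigma=2$, and it
is Lemma~\ref{lem:local}(ii) otherwise. Subtracting a multiple of $H_W^j$
therefore lowers the order.

It follows that $L$ is a polynomial in $H_W$. Hence $H_WP_n$ lies in the
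kernel of $L-\lambda(n)$ in $\Pp_n$. By Lemma~\ref{lem:degree}, it is a
multiple of $P_n$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:exponents}
Let $a$ be an endpoint at which $w$ has exponent $\gamma$, and put
$g=\ord_aG$. If $\gamma$ is an integer, then $\gamma\ge g\ge0$. Otherwise
$g=0$.
\end{lemma}

\begin{proof}
Put $t=x-a$, and suppose that $\gamma$ is an integer. Since $L^\tr$ has
polynomial coefficients, \eqref{eq:KL} shows that $K$ preserves
$(G/w)\Oo_a=t^{g-\gamma}\Oo_a$. If $g>\gamma$, then $K$ acts on the
finite-dimensional space $\Oo_a/t^{g-\gamma}\Oo_a$. The eigenvalues of
the $q_n$ tend to infinity, so $q_n$ has zero image in this space for
large $n$. Then $q_n(a)=0$ for all large $n$, although $q$ is reduced.

If $\gamma$ is not an integer, apply Lemma~\ref{lem:local}(iii) to $L$
and $W$. The operator $L=GKG^{-1}$ preserves $t^g\Oo_a$, and
$\ord_af=m$. Hence $g=0$.
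\end{proof}

\section{Darboux transformations}\label{sec:darboux}

In this section $w$ is a Laguerre or Jacobi weight with at least one
integer exponent. By Lemma~\ref{lem:exponents}, no exponent is a negative
integer.

\subsection{The classical source}

Let $H=\sigma\partial^2+\tau\partial$. This is the classical operator of
the weight $\sigma^mw$, which has a positive integer parameter. Its
eigenvalue in degree $n$ is
$$
 \zeta(n)=-n\quad\text{(Laguerre)},\qquad
 \zeta(n)=n(n+S),\quad S=\alpha+\beta+2m+1\quad\text{(Jacobi)}.
$$
The number $S$ is a positive integer or a noninteger, so
$\zeta(0),\zeta(1),\dots$ are distinct. Thus $H$ has a monic
eigenpolynomial $Q_n$ of every degree, and $Q$ is rational by
Lemma~\ref{lem:degree}. By \eqref{eq:classical},
$\bv(p_1Hp_2)=-\bv(\sigma p_1'p_2')$ is symmetric in $p_1,p_2$. Hence the
$Q_n$ are orthogonal for $\bv$, and $\bv(Q_n^2)\ne0$ because
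$Q_n\bv\ne0$. In particular, $Q$ satisfies a three-term recurrence with
nonzero lower coefficient, and consecutive $Q_n$ are coprime.

At an endpoint $a$ where $w$ has exponent $\gamma$, and with $t=x-a$,
\begin{equation}\label{eq:indicial}
 Ht^z=\sigma'(a)\,z(z+\gamma+m)\,t^{z-1}+O(t^z).
\end{equation}
The coefficient is nonzero for every positive integer $z$, so
$Q_n(a)\ne0$. By \eqref{eq:classical}, $\sigma Q_n'$ is orthogonal to
$\Pp_{n-2}$. Together with the recurrence, this gives the familiar
structure relation
\begin{equation}\label{eq:structure}
 \sigma Q_n'=\xi(n,x)Q_n+\eta(n)Q_{n-1},\qquad
 \xi\in\C(n)[x],\quad\eta\in\C(n).
\end{equation}
The zeros of $Q_n$ avoid the endpoints, so they are simple by the
differential equation. Thus $Q_n$ and $\sigma Q_n'$ are coprime, and
$\eta\ne0$.

Let $\Mm_0$ be the $\C(n)$-vector space of all finite sums
$\sum_jc_j(n)Q_{n+j}$ with $c_j\in\C(n)$. By the recurrence and
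\eqref{eq:structure}, its elements are exactly the sequences
\begin{equation}\label{eq:coordinates}
 z_n=A_0(n,x)Q_n+A_1(n,x)\,\sigma Q_n',\qquad A_0,A_1\in\C(n)[x].
\end{equation}
The coordinates $A_0,A_1$ are unique, because $Q_n$ and $\sigma Q_n'$ are
coprime and their degrees tend to infinity. At an endpoint,
\begin{equation}\label{eq:value}
 z_n(a)=A_0(n,a)Q_n(a).
\end{equation}
Let $\Mm$ consist of the quotients $z/p$ with $z\in\Mm_0$ and
$0\ne p\in\Pp$. It is stable under shifts of $n$. It is also stable under
differential operators with coefficients in $\C(x)$, since
\begin{equation}\label{eq:ode}
 (\sigma Q_n')'=\zeta(n)Q_n+(\sigma'-\tau)Q_n'.
\end{equation}
By the definition of $\Mm_0$, every nonzero $z\in\Mm$ has a leading term
at infinity of the form
\begin{equation}\label{eq:top}
 z_n\sim c(n)x^{n+j},\qquad j\in\mathbb Z\text{ fixed},\quad
 0\ne c\in\C(n).
\end{equation}

In the Jacobi case, define an involution $\iota$ of $\Mm$ by substituting
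$-n-S$ for $n$ in the coordinates $A_0,A_1$. Since
$\zeta(-n-S)=\zeta(n)$, equation \eqref{eq:ode} shows that $\iota$
commutes with every differential operator with coefficients in $\C(x)$.
By \eqref{eq:value}, it preserves the subspace of $\Mm_0$ whose elements
vanish at a given endpoint.

\subsection{The chain}

Let $y$ be a reduced rational sequence with a functional $\bu_y$ such
that $\chi\bu_y=\bv$, where $\chi$ is a monic divisor of $\sigma^m$. Put
$d=\deg\chi$. For $k<n-d$ we have
$\bv(y_nQ_k)=\bu_y(y_n\chi Q_k)=0$. Also,
$\bu_y(\chi Q_n\Pp_{n-1})=0$. By the orthogonality of $Q$ and
Lemma~\ref{lem:dual}(ii),
\begin{equation}\label{eq:connection}
 y_n=\sum_{j=0}^da_j(n)Q_{n-j},\qquad
 \chi Q_n=\sum_{j=0}^db_j(n)y_{n+j},\qquad a_0=b_d=1.
\end{equation}
The coefficients are rational because $y$ and $Q$ are rational. Thus
$y\in\Mm_0$, and $y=Q$ if $\chi=1$.

In the Laguerre case we call every such pair $(y,\chi)$
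\emph{admissible}. In the Jacobi case we require in addition that $\iota$
reverse the order of the lines $\ell_j=\C(n)y_{n+j}$. That is, for some
integer $c$,
\begin{equation}\label{eq:reflection}
 \iota(\ell_j)=\ell_{c-j}\qquad\text{for all }j\in\mathbb Z.
\end{equation}

\begin{lemma}\label{lem:start}
The pair $(q,\sigma^m)$ is admissible.
\end{lemma}

\begin{proof}
Only \eqref{eq:reflection} needs proof. Let $\Lambda$ be the eigenvalue
polynomial of $K$. Suppose that $0\ne z\in\Mm$ is an eigenvector of $K$
over $\C(n)$, with leading term \eqref{eq:top}. By
Lemma~\ref{lem:degree}, its eigenvalue is $\Lambda(n+j)$. The difference
$z_n-c(n)q_{n+j}$ has the same eigenvalue and lower degree, so it is
zero. Thus the $\ell_j$ are all the eigenlines of $K$ in $\Mm$.

Since $\iota$ commutes with $K$, it maps each $\ell_j$ to some
$\ell_{j'}$, and $\Lambda(j-n-S)=\Lambda(n+j')$. Comparing the sums of
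the roots of these two polynomials in $n$ shows that $j+j'$ does not
depend on $j$.
\end{proof}

\begin{lemma}\label{lem:christoffel}
Let $(y,\chi)$ be admissible, and let $\chi(a)=0$. There is an admissible
pair $(\tilde y,\chi/(x-a))$ such that
$$
 \tilde y\to y\to(x-a)\cdot\tilde y.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:value}, $y_n(a)/Q_n(a)$ and $y_{n+1}(a)/Q_n(a)$ are rational
functions of $n$. They are nonzero because $y$ is reduced. So
$\rho(n)=y_{n+1}(a)/y_n(a)$ is a nonzero rational function, and
Christoffel's formula
\begin{equation}\label{eq:christoffel}
 (x-a)\tilde y_n=y_{n+1}-\rho(n)y_n
\end{equation}
defines a rational monic sequence $\tilde y$. Let $B_n,C_n$ here denote
the recurrence coefficients of $y$. At $x=a$ the recurrence reads
$a-B_n=\rho(n)+C_n/\rho(n-1)$. Using this in the recurrence itself, we get
\begin{equation}\label{eq:geronimus}
 y_n=\tilde y_n+\varphi(n)\tilde y_{n-1},\qquad
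 \varphi(n)=-C_n/\rho(n-1)\ne0.
\end{equation}
Equations \eqref{eq:geronimus} and \eqref{eq:christoffel} are the
identities \eqref{eq:step} for $\tilde y\to y$. For
$Z=(x-a)\cdot\tilde y$ they become
$$
 Z_n=y_n-\rho(n-1)y_{n-1},\qquad (x-a)y_n=Z_{n+1}+\varphi(n)Z_n,
$$
so $y\to Z$.

The lower recurrence coefficient of $\tilde y$ is $-\rho\varphi\ne0$. By
\eqref{eq:geronimus}, a common zero of the $\tilde y_n$ would be a common
zero of the $y_n$. Hence $\tilde y$ is reduced, and
\eqref{eq:christoffel} shows that $(x-a)\bu_y$ is a functional of
$\tilde y$. In the Jacobi case, put $\tilde\ell_j=\C(n)\tilde y_{n+j}$.
The line $(x-a)\tilde\ell_j$ consists of the elements of
$\ell_j+\ell_{j+1}$ that vanish at $a$. The involution maps it onto the
elements of $\ell_{c-1-j}+\ell_{c-j}$ that vanish at $a$. Thus
$\iota(\tilde\ell_j)=\tilde\ell_{c-1-j}$.
\end{proof}

\subsection{The intermediate eigenoperators}

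\begin{lemma}\label{lem:operator}
If $(y,\chi)$ is admissible and $E$ is a monic divisor of $G$, then
$E\cdot y$ has an eigenoperator.
\end{lemma}

\begin{proof}
Let $a$ be a zero of $G$, and put $t=x-a$. By Lemmas~\ref{lem:weight} and
\ref{lem:exponents}, $a$ is an endpoint with integer exponent
$\gamma\ge\ord_aG$. By \eqref{eq:indicial}, $H$ acts on the
finite-dimensional space $t^{-\gamma-m}\Oo_a/\Oo_a$. Let $\kappa$ be the
product of the characteristic polynomials of these actions over all zeros
$a$ of $G$; thus $\kappa=1$ if $G=1$. Since
$\ord_a(\chi E)\le m+\gamma$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:kappa}
 \kappa(H)\bigl((\chi E)^{-1}\Oo_a\bigr)\subset\Oo_a
 \qquad\text{whenever }G(a)=0.
\end{equation}

Write the second expansion in \eqref{eq:connection} as
$\chi Q=\sum_jz^{(j)}$, where $z^{(j)}=b_j(n)y_{n+j}$ for $0\le j\le d$
and $z^{(j)}=0$ otherwise. Choose a nonconstant polynomial $\theta$ such
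that, for each $j$, both coordinates \eqref{eq:coordinates} of
$\theta(n+j)z^{(j)}$ lie in $\kappa(\zeta(n))\,\C[n,x]$. This only
requires $\theta$ to be divisible by finitely many given polynomials. Put
$$
 \Theta=\sum_j\theta(n+j)z^{(j)}\in\Mm_0.
$$

In the Jacobi case we replace $\theta(n)$ by $\theta(n)\theta(c-S-n)$, so
that $\theta(c-S-n)=\theta(n)$. The involution fixes $\chi Q$, and the
lines $\ell_j$ are independent. So \eqref{eq:reflection} gives
$\iota(z^{(j)})=z^{(c-j)}$, and
$$
 \iota\bigl(\theta(n+j)z^{(j)}\bigr)
 =\theta(j-n-S)z^{(c-j)}=\theta(n+c-j)z^{(c-j)}.
$$
Thus $\iota$ fixes $\Theta$. A polynomial in $n$ that is invariant under
$n\mapsto-n-S$ is a polynomial in $\zeta(n)$. In the Laguerre case every
polynomial in $n$ is a polynomial in $\zeta(n)$. In both cases,
therefore, there are $p_k,\tilde p_k\in\Pp$ such that
$$
 \Theta_n=\kappa(\zeta(n))\sum_k\zeta(n)^k
 \bigl(p_kQ_n+\tilde p_k\,\sigma Q_n'\bigr)=D\kappa(H)Q_n,\qquad
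 D=\sum_k(p_k+\tilde p_k\,\sigma\partial)H^k.
$$

Define
$$
 M=D\,\kappa(H)\,\chi^{-1},\qquad e_n=My_n-\theta(n)y_n.
$$
Then $e\in\Mm$, and $\sum_{j=0}^db_j(n)e_{n+j}=M(\chi Q_n)-\Theta_n=0$.
If $e$ were nonzero, then by \eqref{eq:top} the term $e_{n+d}$ would have
higher degree than all the others in this sum. Hence
$My_n=\theta(n)y_n$. By Lemma~\ref{lem:dual}(iii), $M$ has polynomial
coefficients.

For $p\in\Pp$, the rational function $M(p/E)$ can therefore have poles
only at zeros of $G$. By \eqref{eq:kappa} it has none there. So
$EME^{-1}$ maps $\Pp$ into $\Pp$ and has polynomial coefficients by
\ref{D2}. Its eigenvalue on the $n$th term of $E\cdot y$ is
$\theta(n-\deg E)$. This is nonconstant, so the operator is nonscalar.
\end{proof}

\section{The general classification}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be an eigenoperator of $P$, with leading coefficient $f$. By
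Lemma~\ref{lem:degree}, $B_n$ and $C_n$ are rational functions of $n$ for
large $n$. So either $C_n\ne0$ for all large $n$, or $C_n=0$ for all
large $n$.

\topic{Nonzero lower coefficient.}
Use the notation of Section~\ref{sec:weight}. If $w$ has no endpoint with
integer exponent, then $P$ is classical by Lemma~\ref{lem:classical}.
Otherwise, start from the admissible pair $(q,\sigma^m)$ of
Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:christoffel} once for
each linear factor of $\sigma^m$. The last pair has $\chi=1$, so its
sequence is $Q$. This gives a chain
$$
 Q\to\dots\to q.
$$
Next, let $E$ be monic and suppose that $(x-a)E$ divides $G$. Then $a$ is
a zero of $\sigma$. Let $\tilde q$ be given by
Lemma~\ref{lem:christoffel} for $(q,\sigma^m)$ and $a$. From
$q\to(x-a)\cdot\tilde q$ and $\tilde q\to q$ we get
$$
 E\cdot q\;\to\;\bigl((x-a)E\bigr)\cdot\tilde q
 \;\to\;\bigl((x-a)E\bigr)\cdot q.
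$$
Repeating this for each linear factor of $G$ extends the chain to
$G\cdot q=P$. Every member of the chain has an eigenoperator by
Lemma~\ref{lem:operator}. There are finitely many steps, so all the
identities hold beyond one fixed degree. This proves (i).

\topic{Zero lower coefficient.}
Here $P_{n+1}=(x-B_n)P_n$ for all $n\ge N$, with $N$ large. For $k\ge N$,
the quotients $P_n/P_k$ with $n\ge k$ form a basis of $\Pp$ consisting of
eigenfunctions of $P_k^{-1}LP_k$. By \ref{D2} and \ref{D3}, every zero of
$P_k$ is a zero of $f$. The rational function $B_n$ thus takes only
finitely many values at large integers, so it is a constant $b$. After
increasing $N$, we have $P_n=(x-b)^{n-N}P_N$. Then $P_N^{-1}LP_N$ and
$\lambda(N+(x-b)\partial)$ agree on all powers of $x-b$, so they are
equal. Their common leading coefficient $f$ has no zero other than $b$.
Hence $P_N=(x-b)^N$, and $P_n=(x-b)^n$ for $n\ge N$. The operator
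$(x-b)\partial$ is an eigenoperator, and by Lemma~\ref{lem:degree} there
is none of order zero. This proves (ii).
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem:leading} uses only that $xP_n$ lies in the
span of three consecutive polynomials. Both recurrence coefficients drop
out of \eqref{eq:cubic}, which is why their growth never has to be
examined. Up to affine changes of $x$ and $s$, the nonconstant solutions
of $\dddot x=\mathrm{const}\cdot\dot x$ are
$$
 x=s,\qquad x=s^2,\qquad x=\cosh s,\qquad x=e^s.
$$
They correspond to the Hermite, Laguerre, Jacobi and Bessel rows of
Table~\ref{tab:classical}. The monomials also belong to the last type.

Castillo and Shapiro also describe the representing measures in the
positive-definite case \cite[Theorem~5.1]{cs}. That result is not part of
Theorem~\ref{thm:main}, and we have not reconsidered it here.

\end{document}
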